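\documentclass{elsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{A majorisation form of the matrix binomial theorem and an Araki-Lieb-Thirring inequality for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For Hermitian matrices $A$ and $B$ and every positive integer $k$ we prove the singular value relation
$$
\sigma^2\big((A+B)^k\big)\prec_w\sigma^2\Big(\sum_{j=0}^k\binom kj A^jB^{k-j}\Big).
$$
Thus $(A+B)^k$ is dominated by its binomial expansion in the operator norm and in all Schatten $p$-norms with $p\ge2$. For $k\ge7$ the exponent $2$ can be lowered to $1+3(\log k)/k$. The comparison was known for the Frobenius norm, and for $k\le4$. The method also extends the Araki-Lieb-Thirring inequality from powers to polynomials: if $A,B>0$ and $f(x)=\sum c_kx^k$ is real, of degree at least two, with no zeros in $|x|>\|AB\|$, then $|f(\|AB\|)|\le\|\sum c_kA^kB^k\|$. Landau-Kolmogorov inequalities with constant one follow, for unitary matrices and for curves on spheres.
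\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $\lambda(X)$ and $\sigma(X)$ denote the vectors of eigenvalues and singular values of an $n\times n$ matrix $X$, largest first. We write $\|X\|$ for the operator norm, $\|X\|_p$ for the Schatten norms, and $x\prec_wy$ when $\sum_{j\le m}x_j\le\sum_{j\le m}y_j$ for $m=1,\ldots,n$.

For positive definite $A$ and $B$, the Araki-Lieb-Thirring (ALT) inequality \cite{araki,lieb} gives
\be
\sigma^t(AB)\prec_w\sigma(A^tB^t),\quad t\ge1,\label{eq:ALT}
\ee
and even the corresponding relation between the logarithms. A limiting case is the norm version of the Golden-Thompson inequality \cite{lenard,thompson}: for Hermitian $A$ and $B$,
\be
\sigma(e^{A+B})\prec_w\sigma(e^Ae^B).\label{eq:GT}
\ee

Audenaert \cite{ka} asked which functions can take the place of the powers in the ALT inequality. He answered the question for the comparison of $\lambda(f(A)f(B))$ with $f^2(\sqrt{\lambda(AB)})$, in terms of geometric concavity and convexity. His inequalities are in general strict even for scalars. In contrast, (\ref{eq:ALT}) and (\ref{eq:GT}) are equalities whenever $A$ and $B$ commute. They say that a function of $AB$ or of $A+B$ becomes larger when all factors $A$ are moved to the left of all factors $B$. We extend this statement to other functions.

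\begin{definition}
For matrices $A$ and $B$ and a polynomial $f(x)=\sum_kc_kx^k$, put
$$
Q_k=\sum_{j=0}^k\binom kjA^jB^{k-j},\quad
f^+(A,B)=\sum_kc_kQ_k,\quad
f^\times(A,B)=\sum_kc_kA^kB^k.
$$
\end{definition}

The basic case is the comparison of $(A+B)^k$ with $Q_k$. These are the $k$th derivatives at $t=0$ of $e^{t(A+B)}$ and $e^{tA}e^{tB}$, so the question is whether (\ref{eq:GT}) holds for each Taylor coefficient separately.

Zhang \cite{zhang} proved $\lambda((A+B)^k)\prec_w\lambda(\re Q_k)$ for $k=3,4$, where $\re X=(X+X^*)/2$, and conjectured it for all $k$. Kumar and Meka \cite{km} noted that this form of the conjecture fails for odd $k\ge5$. For even exponents they proved its trace case, the \emph{matrix binomial theorem} $\trace(A+B)^{2k}\le\trace Q_{2k}$. As $\trace Q_{2k}=\trace Q_k^*Q_k$, it can be written as
\be
\|(A+B)^k\|_2\le\|Q_k\|_2.\label{eq:KM}
\ee
Their result is thus the counterpart of the Lieb-Thirring trace inequality. To our knowledge no majorisation was available for $k\ge5$, nor even the inequality for the operator norm.

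We show that (\ref{eq:KM}) is the last of $n$ majorisation inequalities, all of which hold for every $k$. The usual route to such results, through antisymmetric tensor powers, is closed here because $Q_k$ is a sum of products.

The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:app} contains an application.

\section{Main Results\label{sec:main}}
Our principal result is the following.
\begin{theorem}\label{th:main}
Let $A$ and $B$ be Hermitian matrices and $k$ a positive integer. Then
\be
\sigma^p\big((A+B)^k\big)\prec_w\sigma^p(Q_k)\label{eq:main}
\ee
for all $p\ge2$. If $k\ge7$, then (\ref{eq:main}) holds for all $p\ge1+3(\log k)/k$.
\end{theorem}
In particular,
$$
\|(A+B)^k\|_p\le\|Q_k\|_p,\quad 2\le p\le\infty,
$$
and the same holds in every $Q$-norm, that is, every norm of the form $|||X^*X|||^{1/2}$ with $|||\cdot|||$ unitarily invariant. For each fixed $p>1$ the Schatten norm inequality holds for all but finitely many $k$. The proof does not use (\ref{eq:KM}).

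For $k\le4$ one can take $p=1$ in (\ref{eq:main}), which covers all unitarily invariant norms. We have not been able to reach $p=1$ for general $k$, and we do not settle Zhang's conjecture on $\re Q_k$ for even $k$.

For the operator norm, only the location of the zeros of $x^k$ matters.
\begin{theorem}\label{th:add}
Let $A$ and $B$ be Hermitian, and let $f$ be a real polynomial of degree at least $2$ whose zeros lie in the half-plane $\re x\le\lambda_1(A+B)$. Then
$$
|f(\lambda_1(A+B))|\le\|f^+(A,B)\|.
$$
\end{theorem}
In the multiplicative setting the half-plane becomes a disc, and we obtain an ALT inequality for polynomials.
\begin{theorem}\label{th:mult}
Let $A$ and $B$ be positive definite, and let $f$ be a real polynomial of degree at least $2$. If the zeros of $f$ lie in the disc $|x|\le\|AB\|$, then
\be
|f(\|AB\|)|\le\|f^\times(A,B)\|.\label{eq:mult1}
\ee
If they lie in the interval $[-\sigma_m(AB),0]$, then
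\be
\sum_{j=1}^mf^2(\sigma_j(AB))\le\sum_{j=1}^m\sigma_j^2(f^\times(A,B)).\label{eq:mult2}
\ee
\end{theorem}
The condition on the zeros cannot be dropped. Take $f(x)=(1+x)^2$, $A=\epsilon P$ and $B=P'$, where $P$ and $P'$ are rank one projections with $\|PP'\|=c\in(0,1)$. Up to terms of order $\epsilon^2$, the left-hand side of (\ref{eq:mult1}) is $1+2c\epsilon$ and the right-hand side is $1+c(1+c)\epsilon$. The violation persists for nearby positive definite matrices.

\section{Proofs\label{sec:proof}}
The proof of Theorem \ref{th:main} has two parts. First we bound each eigenvalue of $(A+B)^k$ by an average of matrix elements of $e^{itA}Q_ke^{itB}$. For powers and exponentials such averages come from Hirschman's interpolation lemma, as in \cite{sbt}. Here they come from a factorisation into positive definite functions, a device used for other norm inequalities in \cite{bp,kosaki}.

The width of the averaging kernel depends on the eigenvalue, so these bounds cannot simply be added. The second part of the proof deals with this dependence.

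\subsection{Proof of Theorem \ref{th:add}}
The next lemma combines the Hermite-Biehler theorem with Foster's reactance theorem \cite{foster}. We include a proof.
\begin{lemma}\label{lem:half}
Let $z\in\R$, and let $f$ be a real polynomial of degree $d\ge2$, with positive leading coefficient and all zeros in $\re x<z$. Let $\alpha(y)$ be the continuous argument of $f(z+iy)$ with $\alpha(0)=0$. For $1\le l\le\ell:=\lfloor(d-1)/2\rfloor$ there is a unique $\tau_l>0$ with $\alpha(\tau_l)=l\pi$. With $e_l(\omega)=\tau_l^2/(\omega^2+\tau_l^2)$ we have
\be
f(z+\omega)\prod_{l=1}^\ell e_l(\omega)=f(z)+f'(z)\omega+r_0\omega^2+\sum_{l=1}^\ell r_l(1-e_l(\omega))\label{eq:foster}
\ee
for some $r_0,\ldots,r_\ell\ge0$.
\end{lemma}
\textit{Proof.}
By the location of the zeros, $\omega\mapsto f(z+\omega)$ has positive coefficients, $\alpha'>0$, and $\alpha$ is odd with range $(-d\pi/2,d\pi/2)$. This gives the $\tau_l$.

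Let $f_e$ and $f_o$ be the even and odd parts of $\omega\mapsto f(z+\omega)$. Then $f_o$ has degree at most $2\ell+1$ and vanishes at $0$ and at $\pm i\tau_l$. Hence $f_o\prod e_l=f'(z)\omega$.

The rational function $f_e\prod e_l=f'(z)\omega f_e/f_o$ is even, equals $f(z)$ at $0$, is $O(\omega^2)$ at infinity, and has at most simple poles, located at $\pm i\tau_l$. Its partial fraction expansion gives (\ref{eq:foster}). It is positive on the real line, so $r_0\ge0$. At $\omega=iy$ it equals $f'(z)\,y\cot\alpha(y)$, and comparing residues at $y=\tau_l$ gives $r_l=2f'(z)/\alpha'(\tau_l)>0$.
\qed

Each $e_l$ is the Fourier transform of the probability density $\frac12\tau_le^{-\tau_l|t|}$. Hence $\prod e_l$ is the Fourier transform of an even probability measure $\nu$. Put $D=-i\,d/dt$.

\begin{proposition}\label{prop:jensen}
Let $f$ and $z$ be as in Lemma \ref{lem:half}. Let $v:\R\to\mathbb{C}$ have bounded continuous derivatives up to order $d$, with $|v|\le1$, $v(0)=1$ and $Dv(0)=z$. Then
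$$
f(z)\le\int|f(D)v(t)|\,d\nu(t).
$$
\end{proposition}
\textit{Proof.}
Let $g(t)=e^{-izt}v(t)$, so that $g(0)=1$, $g'(0)=0$ and $f(z+D)g=e^{-izt}f(D)v$. Apply both sides of (\ref{eq:foster}), as Fourier multipliers, to the tempered distribution $g$. The results are continuous functions, and at $t=0$ we get
$$
\int e^{-izt}f(D)v\,d\nu=f(z)-r_0g''(0)+\sum_{l=1}^\ell\frac{r_l\tau_l}2\int e^{-\tau_l|t|}(1-g(t))\,dt.
$$
Since $\re g\le1=g(0)$, every term after $f(z)$ has non-negative real part.
\qed

Let $\phi$ be a unit eigenvector of $A+B$ with eigenvalue $z$, and take $v(t)=\langle\phi,e^{itA}e^{itB}\phi\rangle$. By Leibniz's rule, $D^kv(t)=\langle\phi,e^{itA}Q_ke^{itB}\phi\rangle$. For $f$ as in Lemma \ref{lem:half} we therefore have
\be
f(z)\le\int\big|\langle\phi,e^{itA}f^+(A,B)e^{itB}\phi\rangle\big|\,d\nu(t).\label{eq:point}
\ee
The right-hand side is at most $\|f^+(A,B)\|$. To obtain Theorem \ref{th:add}, take $z=\lambda_1(A+B)$, apply this to $\pm f(x+\epsilon)$, and let $\epsilon\downarrow0$.
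\qed

\subsection{Averages of variable width}
For $f(x)=x^k$ the measure $\nu$ in (\ref{eq:point}) has width proportional to $1/z$. The following proposition turns averages of this kind into a trace inequality with constant one, at the price of raising the exponent from $k$ to $k+b$.

\begin{proposition}\label{prop:scale}
Let $k,b\ge5$, and let $w$ be an even $C^1$ probability density with
\be
|w'|\le w,\qquad \tfrac14e^{-|t|}\le w(t)\le\gamma e^{-|t|}.\label{eq:w}
\ee
Put $L=b+2$ and $\rho=\max\{k/(b+1),(b+1)/k\}$, and assume that
\be
11\,\gamma\rho\,(L^3+6L^2+18L+24)\,e^{-L}\le8.\label{eq:cond}
\ee
Let $X,Y$ be positive definite, $H$ Hermitian, and $Y_t=e^{itH}Ye^{-itH}$. If
\be
\int_\R\trace\big[X^{b+1}w(tX)\,(Y_t^k-X^k)\big]\,dt\ge0,\label{eq:hyp}
\ee
then $\trace X^{k+b}\le\trace Y^{k+b}$.
\end{proposition}
If $s^{b+1}w(st)$ were increasing in $s$ for every $t$, this would follow from Klein's inequality. Monotonicity can fail only for $s|t|>b+1$, and we show that the loss from that region is smaller than the gain from the rest. The two are compared by means of the cut-off functions $\min(s,r)$, which also play a role in \cite{ka,km}.

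\textit{Proof.}
\emph{Step 1: a scalar kernel.}
Let $x_i$ and $y_j$ be the eigenvalues of $X$ and $Y$, with orthonormal eigenvectors $\xi_i$ and $\eta_j$. For a function $K(x,y)$ write
$$
\langle K\rangle_t=\sum_{i,j}|\langle\xi_i,e^{itH}\eta_j\rangle|^2K(x_i,y_j).
$$
The weights form a doubly stochastic matrix. Put $g_t(s)=s^{b+1}w(st)$ and $G_t(y)=\int_0^yks^{k-1}g_t(s)\,ds$. Then $\int G_t(y)\,dt=\frac k{k+b}y^{k+b}$, and
$$
G_t(y)-G_t(x)=(y^k-x^k)g_t(x)+\int_x^y(y^k-s^k)g_t'(s)\,ds.
$$
Apply $\langle\cdot\rangle_t$ and integrate over $t$. By (\ref{eq:hyp}) it suffices to prove that
$$
J:=\int_\R\Big\langle\int_x^y(y^k-s^k)g_t'(s)\,ds\Big\rangle_t\,dt\ge0.
$$

For $\tau\ge0$ define the non-increasing functions
$$
\kappa_+(\tau)=(b+1-\tau)_+e^{-\tau},\qquad
\kappa_-(\tau)=\begin{cases}e^{-L},&\tau\le L,\\(\tau-b-1)e^{-\tau},&\tau\ge L.\end{cases}
$$
Note that $\kappa_-(\tau)\ge(\tau-b-1)_+e^{-\tau}$. By (\ref{eq:w}),
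$$
g_t'(s)\ge s^b(b+1-s|t|)w(st)\ge s^b\big(\tfrac14\kappa_+(s|t|)-\gamma\kappa_-(s|t|)\big).
$$
Let $\mu_{x,y}$ be the measure $|y^k-s^k|s^b\,ds$ on the interval between $x$ and $y$. Then
\be
4J\ge\int_\R\Big\langle\int\big(\kappa_+(s|t|)-4\gamma\kappa_-(s|t|)\big)\,d\mu_{x,y}(s)\Big\rangle_t\,dt.\label{eq:J}
\ee

\emph{Step 2: comparison with squares.}
Let $q=(k+b+1)/k$, $a=2/q$ and $u=(y/x)^{kq/2}$. The total mass of $\mu_{x,y}$ is
$$
|\mu_{x,y}|=\frac{x^{kq}}{kq(q-1)}\Big[(u-1)^2-q\big(u^a-1-a(u-1)\big)\Big].
$$
By Bernoulli's inequality for the exponents $a$ and $a-1$, the number $u^a-1-a(u-1)$ lies between $0$ and $(a-1)(u-1)^2$. So the square bracket lies between $(u-1)^2$ and $(q-1)(u-1)^2$. Hence a suitable positive multiple $h(s)$ of $s^{kq/2}$ satisfies
\be
(h(y)-h(x))^2\le|\mu_{x,y}|\le\rho\,(h(y)-h(x))^2.\label{eq:mass}
\ee
Put $h_r(s)=h(\min(s,r))$ and $\Delta_r(x,y)=(h_r(y)-h_r(x))^2$.

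For the positive term in (\ref{eq:J}), observe that
$$
\mu_{x,y}([0,r])\ge|\mu_{\min(x,r),\min(y,r)}|\ge\Delta_r(x,y).
$$
Therefore, for $t\ne0$,
\be
\int\kappa_+(s|t|)\,d\mu_{x,y}(s)\ge\int_0^\infty-|t|\,\kappa_+'(r|t|)\,\Delta_r(x,y)\,dr.\label{eq:plus}
\ee

For the negative term, let $U$ be a random variable on $[0,1]$ with density proportional to $(1-s^k)s^b$, and put $\tilde\kappa(\tau)=\Ex\,\kappa_-(\tau U)$. This function is $C^1$, non-increasing, and $O(\tau^{-b-1})$ at infinity. Let $M=\max(x,y)$. The density of $\mu_{x,y}$ with respect to $\mu_{0,M}$ is non-decreasing on $[0,M)$: it is the indicator function of $[x,M)$ if $y=M$, and it is $(s^k-y^k)_+/(M^k-s^k)$ if $x=M$. Chebyshev's inequality for oppositely ordered functions gives
$$
\int\kappa_-(s|t|)\,d\mu_{x,y}(s)\le|\mu_{x,y}|\,\tilde\kappa(M|t|).
$$
By (\ref{eq:mass}) we have $|\mu_{x,y}|\le\rho\Delta_r(x,y)$ for all $r\ge M$, so
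\be
\int\kappa_-(s|t|)\,d\mu_{x,y}(s)\le\rho\int_0^\infty-|t|\,\tilde\kappa'(r|t|)\,\Delta_r(x,y)\,dr.\label{eq:minus}
\ee

Define $\pi_+(\tau)=-\tau\kappa_+'(\tau)\ge0$, $\pi_-(\tau)=-4\gamma\rho\,\tau\tilde\kappa'(\tau)\ge0$, and
$$
d_r(t)=\langle\Delta_r\rangle_t=\|e^{itH}h_r(Y)e^{-itH}-h_r(X)\|_2^2.
$$
Insert (\ref{eq:plus}) and (\ref{eq:minus}) into (\ref{eq:J}) and substitute $\tau=r|t|$. This gives
\be
4J\ge\int_0^\infty\frac{dr}{r^2}\int_0^\infty(\pi_+(\tau)-\pi_-(\tau))\big(d_r(\tau/r)+d_r(-\tau/r)\big)\,d\tau.\label{eq:J2}
\ee
The integrals converge absolutely, since $d_r$ is uniformly bounded and vanishes for small $r$.

\emph{Step 3: Fourier analysis.}
Work in an eigenbasis of $H$. An entry of $e^{itH}h_r(Y)e^{-itH}-h_r(X)$ has the form $e^{i\omega t}\beta-\beta'$, and
$$
|e^{i\omega t}\beta-\beta'|^2+|e^{-i\omega t}\beta-\beta'|^2
=|\beta+\beta'|^2(1-\cos\omega t)+|\beta-\beta'|^2(1+\cos\omega t).
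$$
By (\ref{eq:J2}) it remains to prove, for all $\omega\ge0$ and both signs, that
\be
\int_0^\infty\pi_-(\tau)(1\pm\cos\omega\tau)\,d\tau\le\int_0^\infty\pi_+(\tau)(1\pm\cos\omega\tau)\,d\tau.\label{eq:cos}
\ee

Let $I_j=\int_0^\infty\tau^j\pi_-(\tau)\,d\tau$. Integration by parts gives
\begin{align*}
I_0&=4\gamma\rho\;\Ex U^{-1}\,(L+2)e^{-L},\\
I_2&=4\gamma\rho\;\Ex U^{-3}\,(L^3+6L^2+18L+24)e^{-L}.
\end{align*}
Here
$$
\Ex U^{-1}\le\Ex U^{-3}=\frac{(b+1)(k+b+1)}{(b-2)(k+b-2)}\le\frac{11}4.
$$
So (\ref{eq:cond}) gives $I_2\le8$, and as $L\ge7$ we have $I_0\le I_2/87<1/10$. The left-hand side of (\ref{eq:cos}) is thus at most $1/5$. For the minus sign it is also at most $4\omega^2$.

For the right-hand side we use $\pi_+(\tau)\ge\tau(7-\tau)e^{-\tau}$ on $[0,6]$. This minorant is log-concave, and checking the endpoints shows that it exceeds $1/5$ on $[1,4]$. There are three cases.

If $\omega\ge1$, then $\int_1^4(1\pm\cos\omega\tau)\,d\tau\ge3-2/\omega\ge1$, which suffices.

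If $\omega\le1$ and the sign is plus, then $\int_1^3(1+\cos\omega\tau)\,d\tau\ge\int_1^3(1+\cos\tau)\,d\tau>1$, which again suffices.

If $\omega\le1$ and the sign is minus, concavity of the sine on $[0,\pi]$ gives $1-\cos\omega\tau\ge\omega^2(1-\cos\tau)$ for $0\le\tau\le6$. Moreover,
$$
\int_0^\infty\tau(7-\tau)e^{-\tau}(1-\cos\tau)\,d\tau=\frac92,
$$
and the range $\tau>6$ contributes at most $14e^{-6}<1/2$. So the right-hand side of (\ref{eq:cos}) is at least $4\omega^2$.
\qed

\subsection{Proof of Theorem \ref{th:main}}
Write $Z=A+B$, with eigenvalues $z_j$ and orthonormal eigenvectors $\phi_j$. Increasing convex functions preserve weak majorisation, so (\ref{eq:main}) for one exponent implies it for all larger ones.

\emph{The case $k\ge5$.}
Let $\ell=\lfloor(k-1)/2\rfloor\ge2$ and $\delta=\tan(\pi/k)$, and put $s_l=\delta/\tan(\pi l/k)$ for $1\le l\le\ell$. Then $s_1=1$, and $s_l\le1/l$ by convexity of the tangent. Let $w$ be the $C^1$ probability density with Fourier transform $\prod_l(1+s_l^2\omega^2)^{-1}$.

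We verify (\ref{eq:w}). The density $w$ is the convolution of $\frac12e^{-|t|}$ with an even probability measure $\nu_0$. Hence $|w'|\le w$ and
$$
w(t)\le\frac{e^{-|t|}}2\int e^s\,d\nu_0(s)=\frac{e^{-|t|}}2\prod_{l=2}^\ell\frac1{1-s_l^2}\le\frac\ell{\ell+1}\,e^{-|t|}.
$$
Euler's product for $\sinh$ gives
$$
w(0)\ge\frac1{2\pi}\int_\R\frac{\pi\omega}{\sinh\pi\omega}\,d\omega=\frac14,
$$
and $|w'|\le w$ then implies $w(t)\ge\frac14e^{-|t|}$. So (\ref{eq:w}) holds with $\gamma=\ell/(\ell+1)$.

Next we choose $b$ and verify (\ref{eq:cond}). For $k=5,6$ take $b=k$. Then $\gamma=2/3$ and $\rho\le6/5$, and the left-hand side of (\ref{eq:cond}) is at most $\frac{44}5\cdot787e^{-7}<7$. For $k\ge7$ take $b=3\log k$, so that $5\le b\le k-1$ and $\rho=k/(L-1)$. The cubic in (\ref{eq:cond}) is at most $3L^2(L-1)$ for $L\ge7$. The left-hand side is therefore at most $33e^{-2}(L/k)^2\le33e^{-2}(8/7)^2<6$. In both cases put $p=1+b/k$.

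For $f(x)=x^k$ and $z>0$, the numbers in Lemma \ref{lem:half} are $\tau_l=z\tan(\pi l/k)$. After rescaling $t$, inequality (\ref{eq:point}) reads
\be
|z_j|^k\le\int_\R|z_j|\,w(z_jt)\,\big|\langle\phi_j,e^{itA/\delta}Q_ke^{itB/\delta}\phi_j\rangle\big|\,dt\label{eq:pointk}
\ee
for $z_j>0$. Passing to $-A$ and $-B$ gives the same for $z_j<0$.

Fix $c>0$, put $x_j=\max(|z_j|,c)$, and define the $2n\times2n$ matrices
\begin{align*}
\Pi_j&=\phi_j\phi_j^*\oplus\phi_j\phi_j^*,& X&=\sum_jx_j\Pi_j,\\
H&=\delta^{-1}(A\oplus(-B)),& Y&=\max\big((|Q_k^*|\oplus|Q_k|)^{1/k},\,c\big),
\end{align*}
where the last maximum is taken by functional calculus. We claim that
\be
2x_j^k\le\int_\R x_jw(x_jt)\trace(\Pi_jY_t^k)\,dt.\label{eq:claim}
\ee
If $|z_j|\le c$, this holds because $Y_t^k\ge c^k$. Otherwise it follows from (\ref{eq:pointk}), from $Y^k\ge|Q_k^*|\oplus|Q_k|$, and from the inequality
$$
2|\langle\xi,Q_k\eta\rangle|\le\langle\xi,|Q_k^*|\xi\rangle+\langle\eta,|Q_k|\eta\rangle
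$$
with $\xi=e^{-itA/\delta}\phi_j$ and $\eta=e^{itB/\delta}\phi_j$.

Multiplying (\ref{eq:claim}) by $x_j^b$ and summing over $j$ gives (\ref{eq:hyp}). Proposition \ref{prop:scale} now yields
$$
\sum_j\max(\sigma_j^p(Z^k),c^{kp})\le\sum_j\max(\sigma_j^p(Q_k),c^{kp})\quad\mbox{for all }c>0.
$$
Given $m$, subtract $(n-m)c^{kp}$ from both sides and let $c^k\downarrow\sigma_m(Q_k)$. We obtain $\sum_{j\le m}\sigma_j^p(Z^k)\le\sum_{j\le m}\sigma_j^p(Q_k)$, which is (\ref{eq:main}).

\emph{The case $k\le4$.}
Here (\ref{eq:main}) holds with $p=1$. This follows from \cite{zhang}, and we give a short argument for completeness. By expansion, $Q_1=Z$, $\re Q_2=Z^2$, and
\begin{align*}
\re Q_3&=Z^3+\tfrac12[A,[A,Z]]+\tfrac12[B,[B,Z]],\\
\re Q_4&=Q_2^*Q_2+2[B,[B,Z^2]].
\end{align*}
Let $S$ and $K$ be Hermitian, and let $E$ project onto $m$ leading eigenvectors of $S$. Then $\trace E[K,[K,S]]\ge0$, because $\trace Ee^{itK}Se^{-itK}$ is maximal at $t=0$.

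With $S=Z$ this gives $\lambda(Z^3)\prec_w\lambda(\re Q_3)$. The traces are equal, so $\sigma(Z^3)\prec_w\sigma(\re Q_3)$. With $S=Z^2$ and the bound $\|Q_2\phi_j\|\ge\re\langle\phi_j,Q_2\phi_j\rangle=z_j^2$, it gives $\sigma(Z^4)\prec_w\sigma(\re Q_4)$. Finally, $\sigma(\re Q_k)\prec_w\sigma(Q_k)$.
\qed

\subsection{Proof of Theorem \ref{th:mult}}
We need the analogue of Lemma \ref{lem:half} for the disc. A function is called positive definite if it is the Fourier transform of a finite positive measure. For $0<\theta<\pi$, the classical formula
\be
\frac{\sin\theta}{\cosh\omega-\cos\theta}=\int_\R\frac{\sinh((\pi-\theta)t)}{\sinh\pi t}\,e^{i\omega t}\,dt\label{eq:pd}
\ee
shows that its left-hand side has this property.

\begin{lemma}\label{lem:disc}
Let $f$ be a real polynomial of degree $d\ge2$, with positive leading coefficient and all zeros in $|x|<s$. Let $\alpha_s(\theta)$ be the continuous argument of $f(se^{i\theta})$ with $\alpha_s(0)=0$. For $1\le l\le d-1$ there is a unique $\theta_l=\theta_l(s)\in(0,\pi)$ with $\alpha_s(\theta_l)=l\pi$. The functions
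$$
F_s(\omega)=\prod_{l=1}^{d-1}\frac{1-\cos\theta_l}{\cosh\omega-\cos\theta_l},\qquad
R_s(\omega)=sf'(s)e^\omega-F_s(\omega)f(se^\omega)
$$
are positive definite.
\end{lemma}
\textit{Proof.}
We have $\alpha_s'>0$ and $\alpha_s(\pi)=d\pi$, which gives the $\theta_l$. Also $sf'(s)=\alpha_s'(0)f(s)>0$.

Let $f_e$ and $f_o$ be the even and odd parts of $\omega\mapsto f(se^\omega)$. Then $f_e$ and $f_o/\sinh\omega$ are polynomials in $\cosh\omega$, of degrees $d$ and $d-1$. The second has the zeros $\cos\theta_l$, so $F_sf_o=sf'(s)\sinh\omega$.

Consider $(f_e/f_o)\sinh\omega$, a rational function of $\cosh\omega$. As $\omega\to+\infty$ we have $f_e/f_o=1+O(e^{-d\omega})$. Since $d\ge2$, the function is $\cosh\omega+o(1)$. At $\omega=i\theta$ it equals $\sin\theta\cot\alpha_s(\theta)$, which determines its residues. Thus
$$
\frac{f_e}{f_o}\sinh\omega=\cosh\omega-\sum_l\frac{r_l}{\cosh\omega-\cos\theta_l},\qquad r_l=\frac{\sin^2\theta_l}{\alpha_s'(\theta_l)}>0.
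$$
Hence $R_s=sf'(s)\sum_lr_l/(\cosh\omega-\cos\theta_l)$, and both claims follow from (\ref{eq:pd}).
\qed

To prove Theorem \ref{th:mult}, write $T=f^\times(A,B)$ and $s_j=\sigma_j(AB)$. Replacing $f(x)$ by $\pm f((1+\epsilon)x)$, we may assume that Lemma \ref{lem:disc} applies for $s=s_1$ in the first part of the theorem, and for $s\ge s_m$ in the second.

Let $F_s$ and $R_s$ be the Fourier transforms of the measures $\nu_s$ and $\nu_s'$. Their masses are $1$ and $sf'(s)-f(s)$. Evaluate the definition of $R_s$ at $\omega=\log(ab/s)$, where $a$ and $b$ are eigenvalues of $A$ and $B$. Multiplying by the product of the corresponding spectral projections and summing, we find
$$
T_s:=\int s^{-it}A^{it}TB^{it}\,d\nu_s(t)=f'(s)AB-\int s^{-it}A^{it}B^{it}\,d\nu_s'(t).
$$
Weyl's perturbation inequality \cite{bhatia} gives $\sigma_j(T_s)\ge f(s)+f'(s)(s_j-s)$. By convexity of $K\mapsto K^*K$,
$$
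T_s^*T_s\le M_s:=\int B^{-it}T^*TB^{it}\,d\nu_s(t).
$$
Consequently
\be
\lambda_j(M_{s_j})\ge f^2(s_j),\qquad\lambda(M_s)\prec_w\sigma^2(T).\label{eq:Ms}
\ee
The case $j=1$ proves (\ref{eq:mult1}).

Now suppose that the zeros of $f$ are real and non-positive. Then $\alpha_s(\theta)$ is non-decreasing in $s$ for $0<\theta<\pi$, so $\theta_l(s)\le\theta_l(s')$ when $s\ge s'\ge s_m$. Up to a positive constant, $F_s/F_{s'}$ equals
$$
\prod_l\left(1+\frac{\cos\theta_l(s)-\cos\theta_l(s')}{\cosh\omega-\cos\theta_l(s)}\right).
$$
It is therefore the Fourier transform of a probability measure. So $M_s$ is an average of unitary conjugates of $M_{s'}$, and $\lambda(M_s)\prec_w\lambda(M_{s'})$. For $2\le i\le m$ this and (\ref{eq:Ms}) give
$$
\sum_{j\le i}\lambda_j(M_{s_i})\ge\sum_{j\le i-1}\lambda_j(M_{s_{i-1}})+f^2(s_i).
$$
By induction, $\sum_{j\le m}\lambda_j(M_{s_m})\ge\sum_{j\le m}f^2(s_j)$. Together with (\ref{eq:Ms}) this proves (\ref{eq:mult2}).
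\qed

\section{Application\label{sec:app}}
The Landau-Kolmogorov inequality \cite{kolmogorov} bounds $\sup|u'|^k$ by a multiple of $\sup|u^{(k)}|$ for functions on the line with $|u|\le1$. For $k\ge2$ the best multiple exceeds $1$; for $k=2$ it is $2$. Our results show that the constant is $1$ when boundedness is replaced by unitarity, or by constant length.

\begin{theorem}
Let $k\ge2$.

(i) Let $U$ be a unitary matrix, $H$ a Hermitian matrix, and $\partial X=HX-XH$. For $p=\infty$, and for every $p$ allowed in Theorem \ref{th:main},
$$
\|\partial U\|_{kp}^k\le\|\partial^kU\|_p.
$$

(ii) Every $C^k$ map $u$ from $\R$ to the unit sphere of a real Hilbert space satisfies
$$
\sup_t\|u'(t)\|^k\le\sup_t\|u^{(k)}(t)\|,
$$
with equality for uniform motion on a great circle.
\end{theorem}
\textit{Proof.}
For (i), take $A=H$ and $B=-UHU^*$. Then $\partial U=(A+B)U$ and $\partial^kU=Q_kU$, so Theorem \ref{th:main} applies.

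For (ii), we may assume that $u^{(k)}$ is bounded. By translation it suffices to estimate $z=\|u'(0)\|$, and we may take $z>0$. The vectors $u(0)$ and $u'(0)/z$ are orthonormal. Hence
$$
v(t)=\langle u(0),u(t)\rangle+\frac iz\langle u'(0),u(t)\rangle
$$
satisfies $|v|\le1$, $v(0)=1$, $Dv(0)=z$ and $|v^{(k)}|\le\|u^{(k)}\|$. Its intermediate derivatives are bounded by Kolmogorov's inequality. Proposition \ref{prop:jensen} with $f(x)=x^k$ gives $z^k\le\sup_t\|u^{(k)}(t)\|$.
\qed

\end{document}
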